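\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\begin{frontmatter}

\title{Sharp extremal bounds and balanced bipartite graphs for realizable distance orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is realizable in $\R^d$ if every total order on its edges is induced by the edge lengths of some placement of its vertices in $\R^d$. Maldonado, Martínez-Sandoval, Raggi and Roldán-Pensado showed that such a graph on $n$ vertices can have $dn+o(n)$ edges and no more, and asked for the order of magnitude of the error term. We determine it in every dimension. The maximum number of edges is $n+\Theta(\sqrt n\,\ln n)$ on the line, and $dn+\Theta(n/\ln n)$ for every fixed $d\geq2$. Thus the sign-pattern counting bound has the right order in every dimension except the first. We also show that the largest number of disjoint cycles of length $L$ that is realizable on the line is $\Theta(L\ln L)$. Finally, we prove that $K_{n,n}$ is realizable in $\R^{n-1}$, as conjectured by Maldonado, Raggi and Roldán-Pensado. This was the last undetermined case among complete bipartite graphs.
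\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

\subsection{State of the art}

How much freedom is there in the relative sizes of the distances among points of $\R^d$? The question underlies nonmetric multidimensional scaling, where one knows only how the distances compare and looks for points that agree with these comparisons \cite{SHEPARD1962}. Every strict order on the distances among $n\geq3$ points occurs in $\R^{n-2}$ \cite{LINGOES1971,AM22}. Bilu and Linial \cite{BL05} proved, by counting sign patterns of polynomials, that almost every order needs a dimension linear in $n$.

Often only some of the pairs are compared, and these form a graph $G$. A total order $\prec$ on $E(G)$ is \emph{realizable in $\R^d$} if there is an injection $p\colon V(G)\to\R^d$ such that
\[
uv\prec xy\iff\norm{p(u)-p(v)}<\norm{p(x)-p(y)}.
\]
The graph is \emph{realizable in $\R^d$} if all orders on its edges are, and $R(G)$ denotes the least such $d$. A bound on $R(G)$ in terms of arboricity follows from work on contrastive learning \cite{ACFY2024}, and a variant in which edges are only labelled short or long is treated in \cite{ANGELINI2025}.

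Maldonado, Martínez-Sandoval, Raggi and Roldán-Pensado \cite{MMRR26} introduced the corresponding extremal problem. Let $\ex_{\R^d}(n)$ be the largest number of edges of an $n$-vertex graph with $R(G)\leq d$, and write
\[
E_d(n)=\ex_{\R^d}(n)-dn.
\]
The term $dn$ is the number of coordinates of a placement, so $E_d(n)$ measures how far the number of edges can exceed the number of parameters. Using glued simplices for the lower bound and Warren's theorem \cite{WARREN1968} for the upper bound, they proved that for fixed $d$
\begin{equation}\label{eq:known}
-\binom{d+1}{2}\leq E_d(n)\leq\bigl(2+2\ln2+o(1)\bigr)\frac{dn}{\ln n}.
\end{equation}
On the line they obtained
\[
\bigl(1-o(1)\bigr)\frac{\ln n}{\ln 3}\leq E_1(n)\leq\bigl(2+o(1)\bigr)\frac{n}{\ln n},
\]
where the lower bound comes from their theorem that $k$ disjoint cycles of length $2\cdot3^{k-1}+2$ are realizable in $\R$. They asked for the order of magnitude of $E_d(n)$ \cite[Problem~6.1]{MMRR26}. For $d\geq2$ these bounds do not even decide its sign.

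For complete bipartite graphs with $2\leq n\leq m$, Almendra-Hernández and Martínez-Sandoval \cite{AM22} showed that $R(K_{n,m})\in\{n-1,n\}$. Maldonado, Raggi and Roldán-Pensado \cite{MRR26} proved that the value is $n$ when $n<m$. They checked by computer that $R(K_{3,3})=2$ and conjectured that $R(K_{n,n})=n-1$ in general; see also \cite[Problem~6.4]{MMRR26}.

\subsection{Our contributions}

Our main result solves the extremal problem up to a constant factor in the error term.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
E_1(n)=\Theta\bigl(\sqrt n\,\ln n\bigr),
\qquad\text{and}\qquad
E_d(n)=\Theta\Bigl(\frac n{\ln n}\Bigr)\quad\text{for every fixed }d\geq2.
\]
\end{theorem}

The two answers have different explanations. In dimension at least two, a linkage with $O(\ln n)$ vertices can be folded in so many ways that one further edge can be given any length near $1$ with polynomial accuracy. This matches the counting bound in \eqref{eq:known}. On the line there is a parity obstruction that counting does not detect: an odd number of nearly equal lengths cannot close up into a cycle. Each cycle can therefore be made to push the lengths apart, while the triangle inequality limits how far they can go. The hardest part of the paper is to show that suitable subdivided graphs meet the resulting bound, including its logarithmic factor.

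The same arguments settle the problem for disjoint cycles.

\begin{theorem}\label{thm:cycles}
As $L\to\infty$, the largest $k$ for which the disjoint union $kC_L$ is realizable in $\R$ is $\Theta(L\ln L)$.
\end{theorem}

So the cycle length needed for $k$ cycles is of order $k/\ln k$, in place of the exponential bound of \cite{MMRR26}. We also prove the conjecture of \cite{MRR26}. The proof does not use a computer.

\begin{theorem}\label{thm:bipartite}
For every $n\geq2$ we have $R(K_{n,n})=n-1$.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:basic} contains the tools that we need. Theorem~\ref{thm:bipartite} is proved in Section~\ref{sec:bipartite}, and the case $d\geq2$ of Theorem~\ref{thm:main} in Section~\ref{sec:higher}. Section~\ref{sec:line} treats the case $d=1$ together with Theorem~\ref{thm:cycles}. These three sections are independent of one another. We close with open problems in Section~\ref{sec:final}.

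\section{Basic tools}\label{sec:basic}

\begin{observation}[cf.~\cite{MMRR26}]\label{obs:easy}
Strict comparisons survive small perturbations, so we never need to check that a placement is injective. Realizability in $\R^d$ is preserved by taking subgraphs and by attaching leaves.
\end{observation}

A \emph{signed sum} of $d_1,\dots,d_r$ is a number $\pm d_1\pm\dots\pm d_r$. On the line, a path with given edge lengths can join two points exactly when their difference is a signed sum of these lengths.

\begin{lemma}\label{lem:signs}
Let $d_1,\dots,d_r\in[0,f]$. Every number of absolute value at most $f+\sum_i d_i$ is within $f$ of a signed sum of the $d_i$. In particular, some signed sum has absolute value at most $f$.
\end{lemma}

\begin{proof}
Changing the signs one at a time leads from $-\sum d_i$ to $\sum d_i$ in steps of size at most $2f$.
\end{proof}

The \emph{nullity} $\nu(A)$ of a set $A$ of edges is the least number of edges whose removal from $A$ leaves a forest. The rank of $A$ in the graphic matroid is $|A|-\nu(A)$. We use the matroid partition theorem of Edmonds and Fulkerson \cite{EF1965}: if two matroids on a set $E$ have rank functions with $r_1(A)+r_2(A)\geq|A|$ for all $A\subseteq E$, then $E$ splits into an independent set of the first and an independent set of the second.

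\begin{observation}\label{obs:expand}
To \emph{expand} a graph, replace each vertex of degree $D\geq4$ by a path on $D$ vertices, each of which inherits one of the old edges. The result has maximum degree at most $3$, at most three times as many edges, and the same value of $|E|-|V|$. The new edges, together with any forest of the original graph, form a forest. Hence the nullity of a set of edges is at most the nullity of its old edges in the original graph.
\end{observation}

Our last tool is a transference theorem that follows from the Gaussian estimates of Banaszczyk \cite{BANASZCZYK1995}. We recall his argument, since it is essential for us that the loss is only logarithmic in the dimension.

\begin{lemma}[Banaszczyk]\label{lem:lattice}
Let $\Lambda\subset\R^N$ be a lattice of full rank, and let $t>0$ satisfy $6Ne^{-\pi t^2}<1$. If the dual lattice $\Lambda^*$ has no nonzero point in the cube $(-t,t)^N$, then every translate of $\Lambda$ meets this cube.
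\end{lemma}

\begin{proof}
Write $\Phi(X)=\sum_{x\in X}e^{-\pi\norm x^2}$. Poisson summation gives
\begin{equation}\label{eq:poisson}
\Phi(\Lambda+u)=\frac1{\det\Lambda}\sum_{y\in\Lambda^*}e^{-\pi\norm y^2}\cos 2\pi\langle u,y\rangle\leq\Phi(\Lambda).
\end{equation}
The points of $\Lambda+u$ with $x_i\geq t$ contribute at most
\[
\sum_{x\in\Lambda+u}e^{-\pi\norm x^2+2\pi t(x_i-t)}=e^{-\pi t^2}\Phi(\Lambda+u-te_i)\leq e^{-\pi t^2}\Phi(\Lambda).
\]
So the points outside the cube contribute at most $\beta\Phi(\Lambda)$, where $\beta=2Ne^{-\pi t^2}<1/3$. The same estimate for $\Lambda^*$ gives $\Phi(\Lambda^*\setminus\{0\})\leq\beta\Phi(\Lambda^*)$. By \eqref{eq:poisson}, $\Phi(\Lambda+u)\geq(1-2\beta)\Phi(\Lambda)>\beta\Phi(\Lambda)$, so some point of $\Lambda+u$ lies in the cube.
\end{proof}

\section{The value of $R(K_{n,n})$}\label{sec:bipartite}

We regard the edges of $K_{n,n}$ as the positions of an $n\times n$ matrix. The idea is to send one side of the graph to infinity, which makes the distances linear in the other side. Call an order on the positions \emph{row-linear} if there are unit vectors $u_i\in\R^{n-1}$, vectors $w_j\in\R^{n-1}$ and real numbers $\alpha_i$ such that the entries
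\[
\alpha_i+\langle u_i,w_j\rangle
\]
appear in that order. Call it \emph{column-linear} if its transpose is row-linear. Either property implies realizability in $\R^{n-1}$, because the distance from $(T+\alpha_i)u_i$ to $-w_j$ is $T+\alpha_i+\langle u_i,w_j\rangle+O(1/T)$ as $T\to\infty$.

\begin{lemma}\label{lem:step}
Let $n\geq4$. If deleting the row and the column of the largest position leaves a row-linear order, then the original order is row-linear.
\end{lemma}

\begin{proof}
Assume that $(n,n)$ is the largest position, and let $u_i,w_j\in\R^{n-2}$ and $\alpha_i$, for $i,j<n$, represent the smaller order. Extend the numbers $E_{ij}=\alpha_i+\langle u_i,w_j\rangle$ to an $n\times n$ matrix $E$ with the prescribed order. For large $T$ and $i,j<n$ put $t_i=(E_{in}-\alpha_i)/T$ and
\[
u_i'=\Bigl(\sqrt{1-t_i^2}\;u_i,\ t_i\Bigr),\qquad u_n'=(0,1),\qquad w_j'=(w_j,E_{nj}),\qquad w_n'=(0,T),\qquad\alpha_n=0.
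\]
As $T\to\infty$, the number $\alpha_i+\langle u_i',w_j'\rangle$ tends to $E_{ij}$ for $(i,j)\neq(n,n)$, and to infinity for $(i,j)=(n,n)$.
\end{proof}

It remains to understand $3\times3$ matrices. We say that two positions \emph{enclose} a set of positions if one of them precedes the whole set and the other follows it.

\begin{lemma}\label{lem:badrow}
Suppose that an order on the $3\times3$ positions is not row-linear. Then there is a row $a$ with the following properties, where the columns are numbered so that $(a,1)\prec(a,2)\prec(a,3)$.
\begin{enumerate}
\item[(i)] For both rows $i\neq a$, the positions $(i,1)$ and $(i,3)$ enclose row $a$.
\item[(ii)] The set of those $j$ for which $(a,j)$ is the median of column $j$ is either $\{2\}$ or $\{1,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the open convex cone of matrices $E$ with the given order. Let $\bar E_i$ be the image of row $i$ in the plane $\R^3/\R(1,1,1)$; it is nonzero for $E\in\mathcal C$. Put $x_1=\det(\bar E_2,\bar E_3)$, and define $x_2,x_3$ cyclically, so that $\sum_ix_i\bar E_i=0$.

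Suppose that $|x_1|,|x_2|,|x_3|$ satisfy the strict triangle inequalities for some $E\in\mathcal C$. Then there are unit vectors $u_i$ spanning $\R^2$ with $\sum_ix_iu_i=0$. For each $j$ the vector $(E_{ij}-E_{i1})_i$ is orthogonal to $x$, so it equals $(\langle u_i,w_j\rangle)_i$ for some $w_j$. Taking $\alpha_i=E_{i1}$, the order would be row-linear.

Hence $\mathcal C$ is covered by the three closed sets $\{|x_i|\geq|x_j|+|x_k|\}$. A matrix in two of them has $x_k=0$ and $|x_i|=|x_j|$ for some labelling, and then either $\bar E_i=\pm\bar E_j$ or all three $\bar E_i$ are proportional. These conditions define an algebraic set of codimension two, whose complement in $\mathcal C$ is connected and dense. So this complement lies in a single one of the three sets, say that of index $a$, and $x_a\neq0$ on it. Denote the other rows by $r$ and $s$. By continuity, every $E$ in the closure of $\mathcal C$ satisfies
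\begin{equation}\label{eq:dominated}
\bar E_a=\lambda_r\bar E_r+\lambda_s\bar E_s\qquad\text{for some }\lambda_r,\lambda_s\text{ with }|\lambda_r|+|\lambda_s|\leq1.
\end{equation}

Apply this to the matrix whose row $a$ is $(0,\frac12,1)$ and whose other entries are $0$, $\frac14$, $\frac34$ or $1$, according as they follow none, one, two or three positions of row $a$. Subtracting the first column from the third gives $\sum_{i=r,s}\lambda_i(E_{i3}-E_{i1})=1$. Therefore $E_{i3}-E_{i1}=\operatorname{sign}\lambda_i$ whenever $\lambda_i\neq0$. Comparing the second column with the average of the other two now gives
\[
\lambda_r\bigl(E_{r2}-\tfrac12\bigr)+\lambda_s\bigl(E_{s2}-\tfrac12\bigr)=0.
\]
Neither bracket vanishes, so both $\lambda_r$ and $\lambda_s$ are nonzero, which proves (i). The last equation shows that $(a,2)$ is the median of its column exactly when $\lambda_r\lambda_s>0$. For $(a,1)$ and $(a,3)$ this happens exactly when $\lambda_r\lambda_s<0$. This proves (ii).
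\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
The lower bound is in \cite{AM22}, and the case $n=2$ is in \cite{MRR26}. By Lemma~\ref{lem:step} and its transpose, it suffices to show that every order on the $3\times3$ positions is row-linear or column-linear.

Suppose that some order is neither. Take $a$ and the numbering of the columns from Lemma~\ref{lem:badrow}, and call the other rows $r$ and $s$. The transposed lemma gives a column $b$. Its first property reads:
\begin{enumerate}
\item[(i$'$)] In each other column, the two positions in the same rows as the extremes of column $b$ enclose column $b$.
\end{enumerate}

Assume first that $(a,b)$ is the median of column $b$. If $b=2$, then $(r,1)$ and $(s,1)$ enclose $(a,2)$ by (i$'$). By (i) they enclose all of row $a$, so $(a,1)$ is the median of its column, contrary to (ii). If $b\neq2$, then $(r,b)$ and $(s,b)$ enclose row $a$ by (i). By (i$'$) so do $(r,2)$ and $(s,2)$, and again (ii) fails.

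So $(a,b)$ is an extreme of its column, and by symmetry also of its row. Let $(a,c)$ and $(r,b)$ be the opposite extremes. Then $(r,b)$ and $(r,c)$ enclose row $a$, while $(a,c)$ and $(r,c)$ enclose column $b$. If $(r,c)\prec(a,b)$, then $(r,b)$ follows all of row $a$ and $(a,c)$ follows all of column $b$. Thus each of $(r,b)$ and $(a,c)$ follows the other, which is absurd. The case $(a,b)\prec(r,c)$ is the same with the order reversed.
\end{proof}

\section{The extremal problem in $\R^d$ for $d\geq2$}\label{sec:higher}

Fix $d\geq2$; all constants in this section may depend on $d$. In view of \eqref{eq:known}, we only need a lower bound. We build chains whose last vertex can be steered close to any point of a circle. Steering alternates a fixed contraction with a rich family of rotations. This mechanism is stable under perturbation of the lengths, as it is for the blenders of Bonatti and Díaz \cite{BD1996}.

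The \emph{base} of the construction is a clique on $Z\cup\{a,b\}$, where $|Z|=d-2$. For $d\geq3$, a \emph{link} between two vertices is simply an edge. For $d=2$, it consists of two new adjacent vertices, each joined to both of the given vertices. If its five edges have prescribed lengths close to $1$, we draw it as two triangles on opposite sides of their common edge. It then behaves as a single edge of a fixed length close to $\sqrt3$.

An \emph{$a$-vertex} is a vertex joined to all of $Z$ by edges and to $a$ by a link. Suppose that all edges have prescribed lengths close to $1$ and that the base has been placed. An $a$-vertex may then lie anywhere on a circle around the $(d-2)$-flat spanned by $Z\cup\{a\}$. We record its position by its \emph{angle} about this flat, measured from the half-hyperplane containing $b$. The $b$-vertices and their angles are defined symmetrically, with angles in $(0,\pi)$ lying on the same side of the base in both cases. A set of angles is \emph{$\sigma$-dense} if every angle is within $\sigma$ of it.

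\begin{lemma}\label{lem:moves}
There are constants $\varepsilon_0,\sigma_0>0$, $0<\mu<1$ and $N$, and intervals $I_0\subset I$ and $I'$ of angles, such that $I$ contains the $\sigma_0$-neighbourhood of $I_0$, the length of $I'$ exceeds $2\sigma_0$, and the following hold whenever all prescribed lengths are within $\varepsilon_0$ of $1$. They also hold with $a$ and $b$ exchanged.
\begin{enumerate}
\item[(a)] For a path of $N+1$ $a$-vertices there is a $\sigma_0$-dense set $\Omega$ such that, for every $\phi$ and every $\omega'\in\Omega$, the path can be drawn with first angle $\phi$ and last angle $\phi+\omega'$.
\item[(b)] For an edge from an $a$-vertex to a $b$-vertex there is a $\mu$-Lipschitz map $g$ on $I$, with $g(I_0)\supseteq I'$, such that the angles $\phi$ and $g(\phi)$ give this edge its prescribed length.
\item[(c)] An edge from an $a$-vertex to $b$ has its prescribed length for some angle.
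\end{enumerate}
\end{lemma}

\begin{proof}
We first compute with all edge lengths equal to $1$.

For (b), let $x$ and $y$ be the two vertices, with angles $\phi$ and $\psi$. If $d\geq3$, the points $a,b,x,y$ lie on the $2$-sphere of points at distance $1$ from all of $Z$. On this sphere, distance $1$ corresponds to a central angle with cosine $1/(d-1)$. Spherical trigonometry shows that $\norm{x-y}^2-1$ is a positive constant multiple of
\[
(1-\cos\phi)(1-\cos\psi)-(d-1)\sin\phi\sin\psi.
\]
If $d=2$, take $a=(0,0)$, $b=(1,0)$, $x=\sqrt3(\cos\phi,\sin\phi)$ and $y=b+\sqrt3(-\cos\psi,\sin\psi)$. Then
\[
\norm{x-y}^2-1=4\sqrt3\,\cos\frac{\phi+\psi}2\,\Bigl(\sqrt3\cos\frac{\phi+\psi}2-\cos\frac{\phi-\psi}2\Bigr).
\]
In both cases the expression vanishes on the curve
\[
\tan\frac\phi2\,\tan\frac\psi2=\lambda,\qquad\text{where }\lambda=d-1\text{ for }d\geq3\text{ and }\lambda=2-\sqrt3\text{ for }d=2.
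\]
At the point of this curve with $\phi=\pi/2$, the expression has a simple zero in $\psi$, and $|d\psi/d\phi|=2\lambda/(1+\lambda^2)\in(0,1)$. The implicit function theorem, with the edge lengths as parameters, gives (b) for small intervals $I_0\subset I$ around $\pi/2$ and all small $\varepsilon_0$. We then fix a sufficiently small $\sigma_0$.

For (a), two $a$-vertices are at distance $1$ when their angles differ by $\pm\omega$, where $\cos\omega=1/d$ for $d\geq3$ and $\cos\omega=5/6$ for $d=2$. By Niven's theorem \cite{NIVEN1956}, $\omega/\pi$ is irrational. So for some $N$ the signed sums of $N$ copies of $\omega$ are $(\sigma_0/2)$-dense. With perturbed lengths, the $i$th edge of the path requires a difference $\pm\omega_i$, where $\omega_i$ is close to $\omega$ and does not depend on the position of the path. For small $\varepsilon_0$, the signed sums of the $\omega_i$ are $\sigma_0$-dense.

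For (c), the distance from an $a$-vertex to $b$ is strictly increasing in the angle on $[0,\pi]$. It equals $1$ at the interior point $\omega$ if $d\geq3$, and at $\pi/6$ if $d=2$. So a solution persists for small $\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\geq2$]
Let $s$ be odd. A \emph{chain} is a path made of $s$ consecutive runs of $N+1$ vertices, the runs consisting alternately of $a$-vertices and of $b$-vertices, beginning and ending with $a$-vertices. Both ends of the path are also joined to $b$. The edge from the last vertex to $b$ is the \emph{closing edge}.

Prescribe lengths within $\varepsilon_0$ of $1$ for the base and the chain. Let $X_j$ be the set of angles that the last vertex of run $j$ can take in a drawing of the first $j$ runs with exactly these lengths, ignoring the closing edge. By (c) and (a), the set $X_1$ is $\sigma_0$-dense. Suppose that $X_j$ is $\sigma$-dense, with $\sigma\leq\sigma_0$. By (b), every point of $I'$ is within $\mu\sigma$ of $g(X_j\cap I)$. The translates of $I'$ by the set $\Omega$ of run $j+1$ cover the circle, so $X_{j+1}$ is $\mu\sigma$-dense. Thus $X_s$ is $\mu^{s-1}\sigma_0$-dense. By (c), the chain can be drawn so that the closing edge has an error $O(\mu^s)$ and all its other edges have exactly their prescribed lengths.

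Choose $s=O(\ln n)$ so that this error is less than $\varepsilon_0/(2n^2)$. Attach to one base as many disjoint chains as fit in $n$ vertices, and join each remaining vertex to the whole base. Given an order on the edges of this graph, prescribe the length $1+i\varepsilon_0/n^2$ for the $i$th edge. The chains can be drawn independently, and each remaining vertex forms a nearly regular simplex with the base. The errors are too small to alter the order, so the graph is realizable in $\R^d$.

The base has $d^2-\binom{d+1}2$ edges. Apart from the closing edges, there are exactly $d$ further edges for each further vertex; for $d=2$, a vertex of a chain and its link account for three vertices and six edges. There are $\Omega(n/\ln n)$ closing edges, so $E_d(n)=\Omega(n/\ln n)$.
\end{proof}

\section{The extremal problem on the real line}\label{sec:line}

\subsection{The upper bounds}

Let $A$ be a positive integer and $B\geq1$. A sequence $C_1,\dots,C_N$ of pairwise edge-disjoint, nonempty closed trails in a graph is \emph{$(A,B)$-anchored} if each trail has at most $A$ edges, and any two vertices of $C_i$ are joined by a walk that takes
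\begin{itemize}
\item at most $A$ steps along edges lying on none of the trails,
\item at most $B$ steps along edges of $C_1,\dots,C_i$, and no other steps.
\end{itemize}
We will make the edges outside the trails short. The walks then keep each trail from stretching out, and this strengthens the parity obstruction.

\begin{lemma}\label{lem:obstruction}
If a graph realizable in $\R$ contains an $(A,B)$-anchored sequence of $N$ trails, then $N\leq6A+4B\ln A$.
\end{lemma}

\begin{proof}
Assume $N>4A+1$. If $C_i$ has an even number of edges, declare one of them \emph{spare}. Let $T_i$ be $C_i$ without its spare edge, if it has one. Thus $T_i$ is a trail with an odd number of edges. Order the edges of the graph in the following groups, from shortest to longest:
\begin{enumerate}
\item all edges not listed below;
\item the trails $T_1,\dots,T_{4A}$;
\item the spare edges of $C_1,\dots,C_{2A}$;
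\item the trails $T_{4A+1},\dots,T_{N-1}$;
\item one edge of $C_N$.
\end{enumerate}
The trails come one after another, and within each $T_i$ the edges increase along the trail. Take a realization, scaled so that the longest edge of the first group has length $1$. All other edges of $C_N$ are in the first group, so every length is less than $A$.

Let $x_i$ and $y_i$ be the shortest and longest lengths in $T_i$. Let $s_i$ be the length of the spare edge, or $0$ if there is none, and let $D_i$ be the diameter of the image of $C_i$. Translate so that $T_i$ visits the points $p_0=0,p_1,\dots,p_q$, and put $\ell_j=|p_j-p_{j-1}|$. Then
\[
\sum_{j=1}^q\frac{p_j-p_{j-1}}{\ell_j}=\frac{p_q}{\ell_q}+\sum_{j=1}^{q-1}p_j\Bigl(\frac1{\ell_j}-\frac1{\ell_{j+1}}\Bigr).
\]
The left side is an odd integer and $|p_q|=s_i$. Hence
\begin{equation}\label{eq:parity}
\operatorname{dist}\Bigl(\frac{s_i}{y_i},\,2\Z+1\Bigr)\leq D_i\Bigl(\frac1{x_i}-\frac1{y_i}\Bigr).
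\end{equation}

We claim that all lengths in the fourth group exceed $2$. Otherwise the second and third groups lie in $(1,2)$. For $i\leq4A$ we then have $D_i\leq A$ and $s_i/y_i<2$, so \eqref{eq:parity} gives $|y_i-s_i|\leq A(y_i-x_i)$. Put $u=y_{2A}$ and $v=y_{4A}$. If $i\leq2A$, then $s_i>v$ or $s_i=0$, and in both cases $|y_i-s_i|\geq v-u$. The intervals $[x_i,y_i]$ are disjoint, so summing gives $u-1\geq2(v-u)$. If $2A<i\leq4A$, then $s_i\leq1$ and $|y_i-s_i|\geq u-1$, and summing gives $v-u\geq2(u-1)$. These inequalities contradict $u>1$.

Now let $4A<i<N$. As $s_i\leq1$ and $y_i>2$, the left side of \eqref{eq:parity} is at least $1/2$. The anchoring walks give $D_i\leq A+By_i$. It follows that
\[
\int_{x_i}^{y_i}\Bigl(\frac A{t^2}+\frac{2B}t\Bigr)\,dt\geq\frac12.
\]
Indeed, if $y_i\leq2x_i$ the integrand is at least $(A+By_i)/t^2$, and otherwise the integral is at least $2\ln2$. These intervals are disjoint and lie in $[2,A]$. Therefore $(N-1-4A)/2\leq A/2+2B\ln A$.
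\end{proof}

Next we find anchored trails in any graph with more edges than vertices. The proof uses the standard technique of growing balls, which goes back to Awerbuch \cite{AWERBUCH1985}. In multigraphs, loops and pairs of parallel edges count as cycles.

\begin{lemma}\label{lem:anchored}
Every graph with $n$ vertices and $n+k$ edges, where $1\leq k\leq n$, contains an $(A,B)$-anchored sequence of $\Omega(k/\ln n)$ trails with
\[
A=O\Bigl(\frac nk\ln n\Bigr)\qquad\text{and}\qquad B=O\Bigl(\frac nk\Bigr).
\]
\end{lemma}

\begin{proof}
We first reduce to a cubic multigraph. Expand the graph as in Observation~\ref{obs:expand}, and put $Q=4n/k$. For a subgraph $H$ of the expansion, let $w(H)$ be its number of old edges. Take an inclusion-minimal $H$ among those maximizing
\[
|E(H)|-|V(H)|-w(H)/Q.
\]
The maximum is at least $k/2$. The graph $H$ has no vertex of degree at most $1$ and no component that is a cycle, since deleting one would not decrease this quantity. For the same reason, every maximal path with interior vertices of degree $2$ has fewer than $Q$ old edges. Suppressing the vertices of degree $2$ gives a cubic multigraph $K$ on $h=2(|E(H)|-|V(H)|)$ vertices, where $k\leq h\leq4n$.

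The edges of $K$ stand for edge-disjoint trails of the original graph, possibly empty, each with fewer than $Q$ edges. Cycles of $K$ give nonempty closed trails, because the new edges form a forest. So it suffices to find in $K$ an $(O(\ln h),O(1))$-anchored sequence of $\Omega(h/\ln h)$ cycles.

Let $r=10$, and let $Y$ be a maximal set of vertices of $K$ with pairwise distances greater than $2r$. The balls of radius $r$ around them are disjoint. Each ball either contains a cycle of length at most $2r+1$ or has at least $2^r$ vertices. If at least $h/2^r$ balls contain such a cycle, these cycles are the required sequence. We may therefore assume $|Y|\leq2h/2^r$.

For each vertex $v$ fix a path $\Pi_v$ of length at most $2r$ from $v$ to a vertex $c(v)\in Y$. Form a multigraph on $Y$ with one edge $c(u)c(v)$ for each edge $uv$ of $K$. We partition $Y$ into clusters as follows. In the multigraph induced by the vertices not yet clustered, choose a vertex and take the smallest ball around it for which the number of edges leaving is at most $1/15$ of the number of edges inside. Until this happens, the number of edges inside grows by a factor of at least $16/15$ with each step, so the radius is $O(\ln h)$. Since $K$ has $3h/2$ edges, at most $h/10$ edges join different clusters.

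Take a breadth-first spanning tree of each cluster. For every tree edge, coming from an edge $uv$ of $K$, put $uv$ and the edges of $\Pi_u$ and $\Pi_v$ into a set $F$. Then $|F|\leq(4r+1)|Y|\leq h/10$, and any two vertices of $Y$ in the same cluster are joined by a walk of length $O(\ln h)$ in $F$.

Delete from $K$ the set $F$ and the edges that join different clusters. At least $13h/10$ edges remain. As long as at least $6h/5$ edges remain, there is a cycle of length $O(\ln h)$ among them, by the Moore bound \cite{AHL2002}. Append such a cycle to the sequence, and delete its edges and those of $\Pi_v$ for all its vertices $v$. Each round deletes $O(\ln h)$ edges, so we obtain $\Omega(h/\ln h)$ cycles.

If $u$ and $v$ lie on $C_i$, then $c(u)$ and $c(v)$ are in the same cluster. Join $u$ to $v$ through $\Pi_u$, a walk in $F$, and $\Pi_v$. No cycle of the sequence uses $F$, and no cycle after $C_i$ uses $\Pi_u$ or $\Pi_v$. So the sequence is anchored as required.
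\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main} for $d=1$ and in Theorem~\ref{thm:cycles}]
Let $G$ be realizable in $\R$, with $n$ vertices and $n+k$ edges, where $1\leq k\leq n$. Lemmas~\ref{lem:obstruction} and~\ref{lem:anchored} give $k/\ln n=O((n/k)\ln n)$, that is, $k=O(\sqrt n\ln n)$. For large $n$ this excludes $k=n$, and hence, by passing to a subgraph, also $k>n$.

The cycles of $kC_L$ form an $(L,L)$-anchored sequence. So if this graph is realizable in $\R$, then $k\leq6L+4L\ln L$.
\end{proof}

\subsection{Realizing long subdivisions}

Both lower bounds come from the next proposition. From now on $\alpha=10^{-3}$.

\begin{proposition}\label{prop:subdivision}
There is a constant $c_0>0$ such that the following holds for all sufficiently large integers $P$ and all $1\leq g\leq\ln P$. Let $K$ be a graph of maximum degree at most $3$ with at most $c_0\,gP\ln P$ edges, and suppose that
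\begin{equation}\label{eq:sparse}
\nu(A)\leq|A|/g\qquad\text{for every }A\subseteq E(K)\text{ with }|A|\leq P^{1-\alpha}.
\end{equation}
Replace each edge of $K$ by a path with between $2P$ and $3P$ edges. Then the resulting graph is realizable in $\R$.
\end{proposition}

Here is the idea. A path whose lengths are all close to $x$ can only join two points whose difference is near a certain coset of $2x\Z$. A gap of relative size about $1/P$ among its lengths removes this restriction. We let the lengths range up to a small power of $P$, so we can afford about $P\ln P$ gaps, which is enough for a $1/g$ fraction of the paths. The other paths impose congruences on the positions of the vertices of $K$. Congruences with unrelated moduli can be solved simultaneously, as in Kronecker's theorem. So the gaps only have to break the cycles formed by paths with related moduli, and \eqref{eq:sparse} says that this is cheap.

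To close each path exactly we need many small signed sums that are not too small. We obtain them from the pigeonhole principle and a random perturbation.

\begin{lemma}\label{lem:small}
There is a positive integer $q$ such that the following holds for all large $P$. Let a set of $P$ elements be partitioned into classes of size at most $P/q$. Let $y_e\in[0,P]$ for each element $e$, and let $\tau\geq P^{-2}$. Choose independently for each class a uniform number in $[0,1]$, and write $U_e$ for the number of the class of $e$. Then, with probability at least $1-P^{-2}$, there are at least $P^{1-2\alpha}$ disjoint sets of at most $P^\alpha$ elements, over each of which the numbers $y_e+\tau U_e$ have a signed sum in
\[
[\tau P^{-\alpha},\,2\tau P^\alpha].
\]
\end{lemma}

\begin{proof}
Let $J=6/\alpha$, $q=2J^2$ and $Q=\lfloor P^\alpha/J\rfloor$. Merging classes greedily, form $J^2$ disjoint groups, each with between $P/q$ and $2P/q$ elements. Arrange them in $J$ batches of $J$ groups.

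Fix a batch, and take a list of $Q$ elements from each of its groups. There are $(Q+1)^J\geq P^6/J^J$ ways of choosing an initial segment of every list, and the corresponding sums of the $y_e$ lie in $[0,P^2]$. Two of these sums differ by at most $P^{-3}$. Their difference is a signed sum over a nonempty set of at most $P^\alpha$ elements, in which elements of the same class have the same sign. Repeating with new lists, we get $\lfloor P/(qQ)\rfloor\geq2P^{1-2\alpha}$ disjoint signed sets of this kind.

On each of them, the signed sum of the $y_e+\tau U_e$ has absolute value at most $2\tau P^\alpha$. It involves some class with a nonzero integer coefficient, so its absolute value is below $\tau P^{-\alpha}$ with probability at most $2P^{-\alpha}$. By Markov's inequality, with probability at least $1-4P^{-\alpha}$ at least half of the sets are as required, after reversing all signs if necessary. The batches are independent, so all of them fail with probability at most $(4P^{-\alpha})^J\leq P^{-2}$.
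\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subdivision}]
Take $q$ from Lemma~\ref{lem:small}, and put $C=400q^2$ and $c_0=\alpha/(8C)$. We use the parameters
\begin{gather*}
\varepsilon=\frac{C}{g\sqrt P},\qquad M=P^\alpha,\qquad\rho=P^{1/4},\qquad H=P^{8\alpha},\\
\delta=P^{-6\alpha},\qquad\gamma=P^{-9\alpha},\qquad\tau=P^{-1-3\alpha},\qquad\eta=P^{-2-\alpha}.
\end{gather*}
All estimates below are for large $P$. We may assume that $K$ has no isolated vertices.

Call the path replacing an edge of $K$ a \emph{thread}, identify it with that edge, and give it a direction. There are at most $P\ln^2P$ threads. In each thread mark $P$ edges as \emph{fine} and $P$ others as \emph{coarse}.

Fix an order on the edges of the subdivided graph. Cut it into \emph{blocks} of $\lfloor P^{3/2}\rfloor$ consecutive edges. Group the blocks into \emph{windows} of $\lfloor P^{1/2-8\alpha}\rfloor$ consecutive blocks, and cut each block into \emph{cells} of $\lfloor P/q\rfloor$ consecutive edges. In each case the last piece may be smaller. There are at most $4c_0g\sqrt P\ln P$ blocks and $O(P^{8\alpha}\ln^2P)$ windows.

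A thread is \emph{tight} if some block contains at least $P/(4q)$ of its coarse edges. We choose one such block as its \emph{home}, and the \emph{window of the thread} is the window containing its home. Each block is the home of at most $4q\sqrt P$ threads. A thread is \emph{scattered} if no window contains more than $P/q$ of its coarse edges.

\medskip\noindent\emph{Step 1: the levels.}
Choose an independent uniform $U_j\in[0,1]$ for each window $j$. If block $i$ lies in window $j$, its \emph{level} is
\[
x_i=(1+\varepsilon)^i+\gamma(j+U_j).
\]
The first term is at most $P^{\alpha/2}$ by the choice of $c_0$, and the second is $o(1)$ and nondecreasing in $i$. Hence $1\leq x_i\leq2P^{\alpha/2}$ and $x_{i+1}-x_i\geq\varepsilon x_i/2$. For a tight thread $\pi$, write $x_\pi$ for the level of its home.

Call a vertex $v$ of $K$ \emph{resonant} if there are integers $h_\pi\in[-H,H]$, indexed by the tight threads at $v$, such that
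\[
\Bigl|\sum_\pi\frac{h_\pi}{x_\pi}\Bigr|\leq P^{-1/5}
\]
and some window $j$ is the window of exactly one thread with $h_\pi\neq0$. For fixed integers $h_\pi$, this sum is monotone in $U_j$, with derivative at least $\gamma/M^2$ in absolute value. So $v$ is resonant with probability at most
\[
(2H+1)^3\cdot2P^{-1/5}M^2/\gamma=O(P^{35\alpha-1/5}).
\]
By Markov's inequality and Lemma~\ref{lem:small}, we can fix the $U_j$ so that:
\begin{itemize}
\item there are at most $P^{1-2\alpha}$ resonant vertices;
\item the conclusion of Lemma~\ref{lem:small} holds for the coarse edges of every scattered thread, where the classes are given by the windows, the perturbed numbers are the levels, and $\gamma$ takes the place of $\tau$.
\end{itemize}

\medskip\noindent\emph{Step 2: the threads that receive a gap.}
Let $\widetilde K$ be obtained from the graph of tight threads by splitting each nonresonant vertex into one copy for each window, and attaching every thread to the copy for its own window. Splitting vertices does not increase nullity.

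We claim that every set $A$ of tight threads has nullity at most $2|A|/g$ in $\widetilde K$. For $|A|\leq P^{1-\alpha}$ this follows from \eqref{eq:sparse}. Otherwise, remove the threads at resonant vertices, of which there are at most $3P^{1-2\alpha}\leq|A|/g$. Among the others, threads with different windows are vertex-disjoint in $\widetilde K$. Each window is the window of at most $4qP^{1-8\alpha}\leq P^{1-\alpha}$ threads, so \eqref{eq:sparse} applies to each window separately. This proves the claim.

Put $\kappa=\lceil8q\sqrt P/g\rceil$, and consider the matroid on the tight threads whose independent sets have at most $\kappa$ threads with any one home. The rank of $A$ in this matroid is at least $\min\{1,2/g\}|A|$, which is at least the nullity of $A$ in $\widetilde K$. By the matroid partition theorem, the tight threads split into
\begin{itemize}
\item \emph{special} threads, at most $\kappa$ of which share any home, and
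\item \emph{ordinary} threads, which form a forest in $\widetilde K$.
\end{itemize}

\medskip\noindent\emph{Step 3: the lengths.}
Let $s=\lceil P/(10q)\rceil$. For each special thread $\pi$, select $2s$ of its coarse edges in its home, and put a \emph{gap} of size $10qx_\pi/P$ immediately after the $s$th of them in the order. Choose an independent uniform $V\in[0,1]$ for each cell. If $e$ is the $a$th edge of block $i$ and lies in the $b$th cell of this block, define
\[
\ell(e)=x_i+(\text{sum of the gaps before $e$ in block $i$})+\eta a+\tau(b+V),
\]
where $V$ belongs to the cell of $e$. The gaps in block $i$ add up to at most $90q^2x_i/(g\sqrt P)$, and the last two terms are $O(P^{-1/2-\alpha})$. Therefore
\begin{equation}\label{eq:inblock}
x_i\leq\ell(e)\leq x_i+\varepsilon x_i/4.
\end{equation}
It follows that all lengths lie in $[1,M]$ and that lengths in different blocks differ by at least $\varepsilon/4$. Lengths in one window differ by $O(P^{1/2-8\alpha}\varepsilon M)$, which is less than $\delta$. The lengths increase in the prescribed order, by at least $\eta$ at each step. So we may still change each of them by up to $\eta/3$.

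Fix the numbers $V$ so that the conclusion of Lemma~\ref{lem:small} holds for the lengths of the fine edges of every thread, with classes given by the cells.

\medskip\noindent\emph{Step 4: what a thread can span.}
Call a number \emph{attainable} for a thread if it is a signed sum of the lengths of all its edges, after each fine length is changed by at most $\eta/3$.

These changes can add to a signed sum any number of absolute value at most $f=P\eta/3$. The signed sums of fine edges obtained in Step~3 are at most $2\tau P^\alpha\leq f$, and their total is at least $P^{1-2\alpha}\cdot\tau P^{-\alpha}=\delta$. Apply Lemma~\ref{lem:signs} to these sums, and separately to the unused fine edges. We see that the fine edges can produce every number in an interval of radius $\delta$ whose centre has absolute value at most $M$. Two more applications of Lemma~\ref{lem:signs} give the following.
\begin{enumerate}
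\item[$(*)$] Let $d_1,\dots,d_r\in(0,\delta]$ be signed sums over disjoint sets of coarse edges of a thread, and let $S$ be a further set of its coarse edges, disjoint from these. We allow $r=0$ and $S=\emptyset$. There is a number $o$ with $|o|\leq2M$ such that, for every signed sum $\sigma$ over $S$, all numbers within $\delta+\sum_id_i$ of $o+\sigma$ are attainable.
\end{enumerate}

Suppose first that the thread is scattered, and take the signed sums from Step~1. By \eqref{eq:inblock}, replacing levels by lengths changes each of them by at most $P^\alpha\varepsilon M=O(P^{2\alpha-1/2})$. So they lie in $[\gamma P^{-\alpha}/2,\,\delta]$, and their total is at least $P^{1-12\alpha}/2\geq\rho+2M$. By $(*)$, all of $[-\rho,\rho]$ is attainable.

Suppose next that the thread is neither scattered nor tight. Some window contains more than $P/q$ of its coarse edges. Pair the first $s$ of these with the last $s$. Paired edges lie in different blocks, as the thread is not tight. Their differences thus lie in $[\varepsilon/4,\delta]$, and their total is at least $s\varepsilon/4\geq\rho+2M$. Again all of $[-\rho,\rho]$ is attainable.

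Finally, let $\pi$ be tight. Let $S$ consist of $2\lceil\rho\rceil$ of its coarse edges in its home, other than those selected in Step~3. For every integer $a$ with $|a|\leq\rho$, some signed sum over $S$ is within $2\lceil\rho\rceil\varepsilon M\leq\delta/2$ of $2ax_\pi$. By $(*)$ with $r=0$, there is a number $o_\pi$ such that
\begin{equation}\label{eq:coset}
\text{every number of $[-\rho,\rho]$ within $\delta/2$ of $o_\pi+2x_\pi\Z$ is attainable.}
\end{equation}
If $\pi$ is special, also pair the $s$ selected edges before its gap with the $s$ after it. These differences are at most $\delta$, and their total is at least $s\cdot10qx_\pi/P\geq x_\pi$. Using them in $(*)$ raises the tolerance in \eqref{eq:coset} above $x_\pi$, so all of $[-\rho,\rho]$ is attainable.

\medskip\noindent\emph{Step 5: the vertices of $K$.}
It now suffices to find $p\colon V(K)\to[-\rho/2,\rho/2]$ such that
\begin{equation}\label{eq:congruences}
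\operatorname{dist}\bigl(p(v)-p(u),\ o_\pi+2x_\pi\Z\bigr)\leq\delta/2
\end{equation}
for every ordinary thread $\pi$ directed from $u$ to $v$. Indeed, by Step~4 the difference between the ends of each thread is then attainable, and placing its interior vertices at the partial sums realizes the order.

Put $t=\ln P$. Let $\Lambda$ be the lattice of vectors with one coordinate for each vertex and one for each ordinary thread, given by
\[
\frac{2t}\rho\,p(v)\qquad\text{and}\qquad\frac{2t}\delta\bigl(p(v)-p(u)-2x_\pi a_\pi\bigr),
\]
where $p(v)\in P^{-1}\Z$ and $a_\pi\in\Z$. It has full rank, and its dimension is at most $3P\ln^2P$. Translate it by $-2to_\pi/\delta$ in each coordinate $\pi$. A point of this translate in the open cube of radius $t$ gives a solution of \eqref{eq:congruences}. By Lemma~\ref{lem:lattice}, we only have to show that the only point of $\Lambda^*$ in this cube is zero.

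Write the coordinates of such a point as $\rho\xi_v/(2t)$ and $\delta\theta_\pi/(2t)$, so that $|\xi_v|<2t^2/\rho$ and $|\theta_\pi|<2t^2/\delta$. Membership in $\Lambda^*$ means that
\[
h_\pi:=2x_\pi\theta_\pi\in\Z\qquad\text{and}\qquad\xi_v+\sum_{\pi\ni v}\pm\theta_\pi\in P\Z,
\]
with signs given by the directions of the threads. The second expression is smaller than $P$ in absolute value, so it vanishes. Hence
\[
|h_\pi|\leq\frac{4Mt^2}\delta\leq H\qquad\text{and}\qquad\Bigl|\sum_{\pi\ni v}\pm\frac{h_\pi}{x_\pi}\Bigr|=2|\xi_v|\leq P^{-1/5}.
\]
Consider the threads with $h_\pi\neq0$. No vertex of $K$ meets exactly one of them, since a single term has absolute value at least $1/M>P^{-1/5}$. At a nonresonant vertex, by definition, no window is the window of exactly one of them. So they form a subgraph of $\widetilde K$ with no vertex of degree one. As the ordinary threads form a forest in $\widetilde K$, this subgraph has no edges. Thus all $\theta_\pi$ vanish, and then so do all $\xi_v$.
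\end{proof}

\subsection{The lower bounds}

We need graphs that satisfy \eqref{eq:sparse} with $g$ of order $\ln P$. They come from a routine first-moment calculation.

\begin{lemma}\label{lem:sparse}
Let $c_1=\alpha/20$. For every large $h$ there is a graph $K$ of maximum degree at most $3$, with at most $9h$ edges and $|E(K)|-|V(K)|\geq h/2$, such that $\nu(A)\leq|A|/(c_1\ln h)$ whenever $|A|\leq h^{1-\alpha}$.
\end{lemma}

\begin{proof}
Put $g=c_1\ln h$, and take the random graph on $h$ vertices with edge probability $4/h$. If $j\leq h^{1-\alpha}$ and $v\leq j-j/(2g)$, the expected number of subgraphs with $v$ vertices and $j$ edges is at most
\[
\Bigl(\frac{eh}v\Bigr)^v\Bigl(\frac{ev^2}{2j}\Bigr)^j\Bigl(\frac4h\Bigr)^j\leq(2e^2)^j\Bigl(\frac vh\Bigr)^{j-v}\leq\bigl(2e^2h^{-\alpha/(2g)}\bigr)^j\leq10^{-j}.
\]
Summing over $v$ and $j$, with probability at least $1/2$ there is no such subgraph. The expected number of cycles shorter than $2g$ is at most $\sum_{j<2g}4^j=o(h)$, and with high probability there are $(2+o(1))h$ edges. Take an outcome with no such subgraph, $o(h)$ short cycles and $(2+o(1))h$ edges, and delete one edge from each short cycle. Between $3h/2$ and $3h$ edges remain.

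A connected subgraph with $v$ vertices and $j\leq h^{1-\alpha}$ edges that contains a cycle has $j\geq2g$. Its nullity is therefore $j-v+1\leq j/(2g)+1\leq j/g$. Nullity is additive over components, so the bound holds for all sets of at most $h^{1-\alpha}$ edges. Finally, expand the graph as in Observation~\ref{obs:expand}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main} for $d=1$]
For large $n$ put
\[
P=\Bigl\lfloor\frac{\sqrt n}{\ln n}\Bigr\rfloor,\qquad g=c_1\ln P,\qquad h=\Bigl\lfloor\frac{c_0\,gP\ln P}9\Bigr\rfloor.
\]
As $h\geq P$, the graph $K$ of Lemma~\ref{lem:sparse} satisfies the hypotheses of Proposition~\ref{prop:subdivision}. Replacing its edges by paths with $2P$ edges gives a graph that is realizable in $\R$. This graph has at most $18hP\leq n$ edges, and at least $h/2$ more edges than vertices. Attach leaves until it has $n$ vertices. We obtain $E_1(n)\geq h/2=\Omega(\sqrt n\ln n)$.
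\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cycles}]
Let $P=\lfloor L/6\rfloor$ and $g=1$, so that \eqref{eq:sparse} holds for every graph. For large $L$, the graph $kC_L$ arises from $k$ disjoint triangles by replacing each edge with a path of between $2P$ and $3P$ edges. By Proposition~\ref{prop:subdivision}, it is realizable in $\R$ whenever $3k\leq c_0P\ln P$.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

We have not tried to optimize any constant. For $d\geq2$, the upper bound \eqref{eq:known} grows linearly with $d$, whereas the chains of Section~\ref{sec:higher} use a single angle at each vertex, whatever the dimension.

\begin{problem}
Do the ratios $E_1(n)/(\sqrt n\ln n)$ and $E_d(n)/(n/\ln n)$, for $d\geq2$, converge? Is there an absolute constant $c>0$ such that $E_d(n)\geq c\,dn/\ln n$ for every $d\geq2$ and all sufficiently large $n$?
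\end{problem}

A characterization of the graphs that are realizable on the line is asked for in \cite[Problem~6.2]{MMRR26}, and we do not provide one. Lemma~\ref{lem:obstruction} gives a necessary condition and Proposition~\ref{prop:subdivision} a sufficient one. They agree up to a constant factor in the two extremal questions treated here. Since a realization uses only the lengths and directions of the edges, it is also natural to ask how hard the general question is computationally.

\begin{problem}
What is the complexity of deciding whether a given graph is realizable in $\R$?
\end{problem}

\end{document}
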